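\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sN}{\mathcal N}
\newcommand{\sT}{\mathcal T}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathbb B}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title[3D FSI with vector displacement and no damping]{Weak Solutions of a Fluid-Plate Interaction Problem with Three-Dimensional Displacement and No Structural Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

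\begin{document}

\begin{abstract}
We study the 3D incompressible Navier--Stokes equations coupled to a linear plate that forms part of the boundary and moves in all three directions. \v Cani\'c, Muha and Tawri constructed local weak solutions when the plate equation contains the damping $\gamma(-\Delta)^{1+s}\partial_t\eta$ with $\gamma,s>0$ and the initial displacement lies in $H^{2+s}$.

We remove the damping. If $\gamma=0$ or $s<0$, weak solutions exist for every $L^2$ fluid velocity when the plate data lie in $B^2_{2,1}\times B^0_{2,1}$, and they are global for small data. If $\gamma>0$ and $s\ge0$, they exist for all finite-energy data with a $C^1$ embedded interface. These results are sharp: if $\gamma=0$ or $s<0$, then for a generic plate velocity in $L^2$, or in $B^0_{2,p}$ with $1<p<2$, there is no weak solution with a $C^1$ interface on any time interval.
\end{abstract}

\maketitle

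\section{Introduction}

We consider a viscous incompressible fluid in a three-dimensional periodic channel whose upper wall is a thin elastic plate. The fluid adheres to the plate and exerts a load on it. The plate can move tangentially as well as vertically, so the unknown fluid domain need not be the region below a graph.

If the plate moves in one prescribed direction, structural damping is not needed. Weak solutions were constructed for a damped plate in \cite{CDEG}, for an elastic plate in \cite{G08}, and for Koiter shells in \cite{LR,MS}. Muha and Schwarzacher \cite{MS} also showed that the viscosity of the fluid regularizes an undamped shell. Strong solutions without damping were obtained in \cite{BT,Liu} in two dimensions and in \cite{BMSS} in three.

Less is known for vector displacements. For a planar fluid, see \cite{KSS} for weak solutions and \cite{GS} for strong ones. In three dimensions, the result of \cite{CGM} is conditional on a Lipschitz bound for the displacement $\eta$. The work closest to ours is that of \v Cani\'c, Muha and Tawri \cite{CMT}. They add the damping $\gamma(-\Delta)^{1+s}\partial_t\eta$ with $\gamma>0$ and $0<s\le1$, and prove local existence for $\eta_0\in H^{2+s}$ and square integrable velocities. We know of no later extension of the range of $s$ or $\gamma$.

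The difficulty is that the energy bounds $\eta$ only in $H^2$, whereas a bound in $C^1$ is needed to keep the plate embedded. In \cite{CMT} the damping supplies the missing regularity. We treat all $\gamma\ge0$ and $-1<s\le1$ and obtain three results.
\begin{enumerate}
\item If $\gamma=0$ or $s<0$, every weak solution propagates the regularity $(\eta,\partial_t\eta)\in B^2_{2,1}\times B^0_{2,1}$. This class contains $H^{2+\delta}\times H^\delta$ for all $\delta>0$, and $B^2_{2,1}\subset C^1$.
\item Weak solutions exist for such data. If $\gamma>0$ and $s\ge0$, finite energy and a $C^1$ initial interface suffice. In both cases the solution continues as long as the plate stays in a compact set of $C^1$ embeddings.
\item If $\gamma=0$ or $s<0$, existence fails for generic finite-energy data. Hence local existence for every $L^2$ plate velocity holds \emph{if and only if} $\gamma>0$ and $s\ge0$.
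\end{enumerate}

The regularity result is proved in Section~\ref{sec:reg} by duality. We estimate the part of $\eta$ at frequency $\la$ by testing with a solution of the backward \emph{coupled} linear problem in the moving domain, so that the viscous and added-mass terms cancel exactly. The main step is to show that the fluid component of this solution is $O(\la^{-1/4})$ in $L^{12/5}$ and $O(\la^{1/4})$ in $L^4$. These bounds can be summed over dyadic $\la$ against a function in the Lorentz space $L^{3/2,1}$, and the dissipation bounds the convective term in $L^1_tL^{3/2,1}_x$.

Several ingredients are adapted from earlier work. Solenoidal extensions with a flux correction are used in \cite{LR,MS,CMT}. Our compactness argument is of the kind used in \cite{LR}. Proposition~\ref{strong} combines tangential differentiation with a fractional multiplier for the plate, as Liu \cite{Liu} does for a vertically moving beam in two dimensions. The pressure estimate in Lemma~\ref{dir} uses the Stokes pressure of \cite{LLP}.

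Existence is proved in Section~\ref{sec:exist} and nonexistence in Section~\ref{sec:non}. We do not prove uniqueness, and we do not show that contact is the only way for a large solution to end. The nonexistence result concerns $C^1$ interfaces, which is the setting of \cite{CMT}. It does not rule out weaker notions of solution.

\section{Problem setup}

Let $\mathbb T^2=\R^2/\mathbb Z^2$, $\sO=\mathbb T^2\times(0,1)$, $\Gamma=\mathbb T^2\times\{1\}$ and $\Gamma_r=\mathbb T^2\times\{0\}$. A displacement $\eta\in C^1(\Gamma;\R^3)$ is \emph{admissible} if there is an injective $C^1$ map $A:\overline\sO\to\mathbb T^2\times\R$, with $A-\mathrm{id}$ periodic and $\det\nabla A>0$, such that $A=\mathrm{id}$ on $\Gamma_r$ and $A=\phi:=\mathrm{id}+\eta$ on $\Gamma$. The admissible displacements form an open set $\sA\subset C^1$, and $\sO_\eta=A(\sO)$ depends only on $\eta$. Put $N=\partial_1\phi\times\partial_2\phi$. By periodicity, $\int_\Gamma N_3=1$.

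\smallskip\noindent{\bf The fluid subproblem.} With $\nu>0$, $Du=\frac12(\nabla u+\nabla u^T)$ and $\sigma=2\nu Du-pI$,
\begin{equation}\label{fluid}
\partial_tu+u\cdot\nabla u=\dv\sigma,\quad \dv u=0\quad\text{in }\sO_{\eta(t)},\qquad u=0\quad\text{on }\Gamma_r .
\end{equation}
{\bf The structure subproblem.} With $\Lambda=(-\Delta)^{1/2}$, $\gamma\ge0$ and $-1<s\le1$,
\begin{equation}\label{plate}
\partial_t^2\eta+\Delta^2\eta+\sD\partial_t\eta=F\quad\text{on }\Gamma,\qquad \sD=\gamma\Lambda^{2+2s}.
\end{equation}
{\bf The coupling.} Writing $v=\partial_t\eta$, we require
\begin{equation}\label{coupling}
u\circ\phi=v,\qquad F=-(\sigma\circ\phi)N .
\end{equation}
We call the plate \emph{strongly damped} if $\gamma>0$ and $s\ge0$, and \emph{weakly damped} otherwise. The second case includes $\gamma=0$.

We write $\|\cdot\|$ for $L^2$ norms, $\ip\cdot\cdot$ for the pairing on $\Gamma$, and $L^pX$ for $L^p(0,T;X)$. Integrals with no indicated domain are over the fluid domain. The letters $\la,\kappa,n,K$ denote numbers in $\{1,2,4,\dots\}$. Let $P_{\le n}$ be the orthogonal projection onto the space $\sT_n$ of trigonometric polynomials with frequencies $|\xi|\le n$. Put $P_\la=P_{\le\la}-P_{\le\la/2}$ for $\la\ge2$ and $P_1=P_{\le1}$. Then
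\[
\|g\|_{B^\theta_{2,p}}=\big\|(\la^\theta\|P_\la g\|)_\la\big\|_{\ell^p},\qquad \B:=B^2_{2,1}(\Gamma)\times B^0_{2,1}(\Gamma).
\]
Fix a smooth nonincreasing $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $S_\la=\chi(\Lambda/\la)$ and $Q_\la=S_\la-S_{\la/2}$. These operators are uniformly bounded on $L^\infty$.

\subsection{Energy and weak formulation on moving domains}
The energy inequality is
\begin{equation}\label{energy}
\mathsf E(t)+\int_0^t\big(2\nu\|Du\|^2+\|\sD^{1/2}v\|^2\big)\le\mathsf E(0),\qquad \mathsf E=\tfrac12\big(\|u\|^2+\|v\|^2+\|\Delta\eta\|^2\big).
\end{equation}

\begin{defn}\label{def}
Let $\eta_0\in\sA\cap H^2$, $v_0\in L^2(\Gamma)$ and $u_0\in L^2(\sO_{\eta_0})$. A pair $(u,\eta)$ is a weak solution of \eqref{fluid}--\eqref{coupling} on $[0,T]$ if the following hold.

{\rm(i)} $\eta\in C([0,T];\sA)\cap L^\infty H^2$, $\eta(0)=\eta_0$, $v\in L^\infty L^2$ and $\sD^{1/2}v\in L^2L^2$.

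{\rm(ii)} $u\in L^\infty L^2\cap L^2H^1$ is solenoidal, $u=0$ on $\Gamma_r$, and $u\circ\phi=v$.

{\rm(iii)} Let $q\in L^\infty H^1$ be solenoidal with $\partial_tq\in L^2L^{3/2}$, $q=0$ on $\Gamma_r$, $\psi:=q\circ\phi\in L^\infty H^2\cap H^1L^2$, and $q=0$ near $t=T$. Then
\begin{equation}\label{weak}
\int u_0\cdot q(0)+\ip{v_0}{\psi(0)}+\int_0^T\mathcal F(q,\psi)\,dt=0,
\end{equation}
where
\[
\mathcal F=\int\big[u\cdot(\partial_tq+u\cdot\nabla q)-2\nu Du:Dq\big]+\ip v{\partial_t\psi}-\ip{\Delta\eta}{\Delta\psi}-\ip{\sD^{1/2}v}{\sD^{1/2}\psi}.
\]
A weak solution \emph{of order $n$} is defined in the same way, with $\eta(t)$, $v_0$ and $\psi(t)$ in $\sT_n$. Order $n=\infty$ refers to the original problem.
\end{defn}

Identity \eqref{weak} is that of \cite[Definition 1]{CMT} after an integration by parts. The displacements constructed there lie in $L^\infty H^{2+\delta}\cap W^{1,\infty}L^2$, so they are also continuous in $C^1$.

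A pair $(u,v)\in L^2\times L^2$ is \emph{compatible} if $\int u\cdot\nabla k=\ip v{kN}$ for all $k\in H^1$. For an arbitrary pair, let $h\in H^1$ solve
\begin{equation}\label{robin}
\int\nabla h\cdot\nabla k+\ip{hN}{kN}=\int u\cdot\nabla k-\ip v{kN}\qquad\text{for all }k\in H^1.
\end{equation}
Then $(u-\nabla h,v+hN)$ is the orthogonal projection of $(u,v)$ onto the compatible pairs. Replacing $(u_0,v_0)$ by its projection does not change \eqref{weak}, and $hN\in H^{1/2}\subset B^0_{2,1}$ by the multiplier bounds below. So in the proofs we take the data to be compatible.

\subsection{ALE formulation and solenoidal extension}
Fix a \emph{centre} $\eta_\circ\in\sA\cap H^2$, with an associated map $A_\circ$. Let $y=1-x_3$ and $Rg=\chi(y)e^{y^2\Delta}g$. This operator is bounded from $C^1(\Gamma)$ to $C^1(\overline\sO)$. Choose a smooth $A_*$ that is $C^1$-close to $A_\circ$ and equals $\mathrm{id}$ on $\Gamma_r$. Write $A_*|_\Gamma=\mathrm{id}+\eta_*$, and define the arbitrary Lagrangian--Eulerian (ALE) map
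\[
A=A_\zeta=A_*+R(\zeta-\eta_*).
\]
Embeddings and Korn's inequality are stable under small $C^1$ perturbations. So we can fix $A_*$ and $r>0$ such that $A_\zeta$ maps $\sO$ onto $\sO_\zeta$, with uniform bi-Lipschitz and Korn constants, whenever
\begin{equation}\label{G}
\|\zeta(t)-\eta_\circ\|_{C^1}\le r,\qquad \|\zeta(t)\|_{H^2}+\|\partial_t\zeta(t)\|\le E .
\end{equation}
Constants may depend on $\eta_\circ,A_*,r,E,\nu,\gamma,s$, but never on $n$ or $\la$. We identify a function $u$ on $\sO_\zeta$ with $\tilde u=u\circ A$, and write the tilde only where derivatives could be confused. Put
\[
J=\det\nabla A,\qquad B=J(\nabla A)^{-1},\qquad M=B^{-1},\qquad w=\partial_tA=R\,\partial_t\zeta .
\]
The Piola identity gives $\dv(B\tilde u)=J\dv u$, and $(B\psi)_3=N\cdot\psi$ on $\Gamma$.

Under \eqref{G}, the coefficients $J^{\pm1},B,M$ are bounded in $W^{1,3}\cap L^\infty(\sO)$, and their traces are bounded in $H^1\cap L^\infty(\Gamma)$. They are therefore multipliers on $H^\theta(\sO)$ for $0\le\theta\le1$, on $W^{1,3/2}(\sO)$, and on $H^\theta(\Gamma)$ for $|\theta|<1$. Since $\partial_3Rg=0$ on $\Gamma$, we also have
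\begin{equation}\label{Bt}
|\partial_tB|+|\partial_tM|\le C|\nabla w|,\qquad \|\partial_tB\|_{H^{\theta-1}(\Gamma)}\le C\|\partial_t\zeta\|_{H^\theta}\quad(0<\theta\le1).
\end{equation}

For $g=(g',g_3)$ on $\Gamma$, put
\[
\sE_*g=(\partial_yZ,\dv Z),\qquad Z=\chi(y)e^{y^2\Delta}\big(\nabla\Delta^{-1}g_3+yg'\big),
\]
where $\nabla,\dv,\Delta$ are horizontal and $\Delta^{-1}$ annihilates constants. This field is solenoidal, vanishes on $\Gamma_r$, and has trace $g$ if $\int_\Gamma g_3=0$. Define
\[
\psi^\#=\psi-\ip\psi Ne_3,\qquad \sE\psi=M\sE_*(B\psi^\#).
\]
Then $\sE\psi$ is solenoidal in $\sO_\zeta$ and has trace $\psi^\#$. By Plancherel's theorem and the multiplier bounds,
\begin{equation}\label{ext}
R,\ y\nabla R,\ \sE_*,\ \sE:\ H^\theta(\Gamma)\to H^{\theta+1/2}(\sO)\quad\text{are bounded for }|\theta|\le\tfrac12 .
\end{equation}
For $R$ this holds for all $\theta\ge-\frac12$. The adjoint $\sE_*^*$ commutes with horizontal derivatives, so it maps $H^{5/8}(\sO)$ to $H^{9/8}(\Gamma)$.

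Let $V$ be the space of solenoidal fields in $H^1_0(\sO)$, and $L^2_\sigma$ its closure in $L^2$. A subscript $\circ$ on a space of plate functions means that $\int_\Gamma\psi_3=0$. Put $\X_0=L^2_\sigma\times L^2_\circ$, $\X_1=V\times H^{1/2}_\circ$, and
\[
\sI_\zeta(\varphi,\psi)=(M\varphi+\sE\psi,\ \psi^\#).
\]
This is an isomorphism from $\X_0$ onto the compatible pairs. It is also an isomorphism from $\X_1$ onto the solenoidal $H^1$ fields that vanish on $\Gamma_r$, paired with their traces. The bounds are uniform under \eqref{G}. We write $m_\zeta(U,W)$ for the $L^2\times L^2$ product of $\sI_\zeta U$ and $\sI_\zeta W$.

By \eqref{Bt}, the test pairs in Definition~\ref{def} are, locally in time, exactly the pairs $\sI_\eta W$ with
\begin{equation}\label{class}
W\in L^\infty(V\times H^2_\circ),\qquad \partial_tW\in L^2(L^{3/2}\times L^2).
\end{equation}
In particular, $U=\sI_\eta^{-1}(u,v)$ satisfies
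\begin{equation}\label{ode}
\tfrac d{dt}m_\eta(U,W)=\mathcal F(\sI_\eta W)
\end{equation}
for each fixed smooth $W$. So $(u,v)$ has a representative that is weakly continuous in $L^2\times L^2$. We always use this representative, and we may apply the weak formulation between any two times.

\subsection{Main results}

\begin{thm}[Hidden regularity]\label{T1}
Let the plate be weakly damped and let $(\eta_0,v_0)\in\B$. Then every weak solution on $[0,T]$ satisfies
\[
\sum_\la\la^2\sup_{0\le t\le T}\|P_\la\eta(t)\|<\infty .
\]
In particular, $\eta\in C([0,T];B^2_{2,1})$. Moreover, $v(t)\in B^0_{2,1}$ for every $t$.
\end{thm}

\begin{thm}[Existence]\label{T2}
Let $\eta_0\in\sA\cap H^2$, $v_0\in L^2(\Gamma)$ and $u_0\in L^2(\sO_{\eta_0})$. If the plate is weakly damped, assume also that $(\eta_0,v_0)\in\B$. Then there are $T^*\in(0,\infty]$ and a pair $(u,\eta)$ that satisfies \eqref{energy} and is a weak solution on $[0,T]$ for every $T<T^*$. Furthermore:

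{\rm(a)} If $T^*<\infty$, then $\{\eta(t):t<T^*\}$ lies in no compact subset of $\sA$.

{\rm(b)} If the plate is weakly damped and $\|u_0\|+\|(\eta_0,v_0)\|_\B$ is sufficiently small, then $T^*=\infty$.
\end{thm}

\begin{thm}[Nonexistence]\label{T3}
Let the plate be weakly damped, let $\eta_0\in\sA\cap H^2$, and let $1<p\le2$. The set of $v_0\in B^0_{2,p}$ for which a weak solution exists, for some $u_0$ and some $T>0$, is meagre in $B^0_{2,p}$. Moreover, there are compatible data with $\eta_0=0$, $u_0=0$ and horizontal $v_0\in B^0_{2,p}$ that admit no weak solution.
\end{thm}

Recall that $B^0_{2,2}=L^2$.

\section{Regularity results}\label{sec:reg}

Throughout this section, $(u,\eta)$ is a weak solution of order $n\le\infty$ on $[0,T]$, with $T\le1$. We assume that $\zeta=\eta$ satisfies \eqref{G} and that $\|u\|_{L^\infty L^2}+\|u\|_{L^2H^1}\le E$. Put $b=\sE\partial_t\zeta$ and
\[
f=(|u|+|w|+|b|)(|\nabla u|+|\nabla w|),\qquad
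k_\la(t)=\inf_{f(t)=f_0+f_1}\big(\la^{-1/4}\|f_0\|_{L^{12/7}}+\la^{1/4}\|f_1\|_{L^{4/3}}\big).
\]
By \eqref{ext}, $\|w\|_{H^1}+\|b\|_{H^1}\le C\|u\|_{H^1}$. We use three classical facts about Lorentz spaces \cite{BL,ON,Pe}: $(L^{12/7},L^{4/3})_{1/2,1}=L^{3/2,1}$, $H^1\subset L^{6,2}$, and $L^{6,2}\cdot L^2\subset L^{3/2,1}$. They give
\begin{equation}\label{ksum}
\sum_\la k_\la(t)\le C\|f(t)\|_{L^{3/2,1}}\le C\|u(t)\|_{H^1}^2 .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{kuse}
\int f|q|\le Ck_\la\max\big(\la^{1/4}\|q\|_{L^{12/5}},\ \la^{-1/4}\|q\|_{L^4}\big).
\end{equation}

\subsection{Comparison with the free plate}

\begin{lem}\label{X}
Let $2\le\la\le n$. Let $\psi$ be Lipschitz in $t\in I=[t_1,t_2]\subset[0,T]$, with spectrum in $\la/4<|\xi|\le\la$. Then
\[
\mathcal R(\psi):=\big[\ip v\psi\big]_{t_1}^{t_2}+\int_I\big(-\ip v{\partial_t\psi}+\ip{\Delta\eta}{\Delta\psi}+\ip v{\sD\psi}\big)dt
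\]
satisfies, with time norms taken over $I$,
\[
|\mathcal R(\psi)|\le C\Big(\la^{-1/2}\|\partial_t\psi\|_{L^1L^2}+\la^{3/4}\|\psi\|_{L^{16/7}L^2}+\Big(\la^{-1/2}+\int_Ik_\la\Big)\|\psi\|_{L^\infty L^2}\Big).
\]
\end{lem}

\begin{proof}
We test with $(q,\psi^\#)$, where $q=\sE\psi$. Write $\psi^\#=\psi-c(t)e_3$. Since $N\in H^1$, \eqref{Bt} gives
\[
|c|\le C\la^{-1}\|\psi\|,\qquad |c'|\le C\la^{-1}\|\partial_t\psi\|+C\la^{3/4}\|v\|_{H^{1/4}}\|\psi\| .
\]
By interpolation, $v\in L^4H^{1/4}$ and $u\in L^{16/5}H^{5/8}$. So the plate terms that contain $c$ obey the stated bound. By \eqref{ext}, the endpoint terms $\int u\cdot q$ are $O(\la^{-1/2}\|\psi\|)$ and the viscous term is $O(\la^{1/2}\|u\|_{H^1}\|\psi\|)$.

Since $u-w$ vanishes on the boundary,
\[
\int u\cdot(\partial_tq+u\cdot\nabla q)=\int_\sO J\tilde u\cdot\partial_t\tilde q-\int\big((u-w)\cdot\nabla u-u\dv w\big)\cdot q,
\]
and
\[
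\partial_t\tilde q=(\partial_tM)B\tilde q+M\sE_*(B\,\partial_t\psi^\#)+M\sE_*(\partial_tB\,\psi^\#).
\]
The last integral and the first term of $\partial_t\tilde q$ contribute at most $C\int f|q|$. This is $O(k_\la\|\psi\|)$ by \eqref{kuse}, \eqref{ext} and Sobolev embedding. The second term contributes $O(\|\partial_t\psi^\#\|_{H^{-1/2}})$.

The third term contributes $\ip{\partial_tB\,\psi^\#}\Theta$, where $\Theta=\sE_*^*(JM^T\tilde u)$. As $H^{9/8}(\Gamma)$ is a multiplier on $H^{3/4}(\Gamma)$, this is at most
\[
C\|\partial_tB\|_{H^{-3/4}}\|\psi^\#\|_{H^{3/4}}\|\Theta\|_{H^{9/8}}\le C\la^{3/4}\|v\|_{H^{1/4}}\|u\|_{H^{5/8}}\|\psi\| .
\]
Now integrate in time and use $\frac14+\frac5{16}+\frac7{16}=1$.
\end{proof}

Let $\eta^f$ solve \eqref{plate} with $F=0$ and data $(\eta_0,v_0)$. Put $d_\xi=\gamma|\xi|^{2+2s}$, and let $g_\xi$ solve $g''+d_\xi g'+|\xi|^4g=0$ with $g(0)=0$ and $g'(0)=1$. Then $|g_\xi'|^2+|\xi|^4g_\xi^2\le1$ and
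\[
\widehat{\eta^f}=(g_\xi'+d_\xi g_\xi)\widehat{\eta_0}+g_\xi\widehat{v_0}.
\]
Let $\Psi=P_\la\Psi$ with $\|\Psi\|=1$. An integration by parts on $I=[0,t]$ shows that
\begin{equation}\label{free}
\mathcal R(\psi)=\ip{\Lambda^2(\eta-\eta^f)(t)}\Psi\qquad\text{for}\quad\widehat\psi(t',\xi)=|\xi|^2g_\xi(t-t')\widehat\Psi(\xi).
\end{equation}

\begin{prop}\label{sd}
Let the plate be strongly damped. Then $\eta^f\in C([0,1];C^1)$, and for $\la\le n$,
\[
\sup_{t\le T}\|\Delta P_\la(\eta-\eta^f)\|\le C\Big(\la^{-1/8}+\int_0^Tk_\la\Big).
\]
\end{prop}

\begin{proof}
If $s=0$, then $g_\xi(t)=|\xi|^{-2}g(t|\xi|^2)$, where $g$ and $g'$ decay exponentially. If $s>0$ and $|\xi|$ is large, then
\[
g_\xi=\frac{e^{-at}-e^{-a't}}{a'-a},\qquad a=\gamma^{-1}|\xi|^{2-2s}\big(1+O(|\xi|^{-4s})\big),\qquad a'=d_\xi-a.
\]
In both cases the function $\psi$ in \eqref{free} satisfies $\|\psi\|_{L^\infty L^2}+\|\partial_t\psi\|_{L^1L^2}\le C$. Also $\int_0^\infty|\xi|^4g_\xi^2=\int_0^\infty|g_\xi'|^2=1/(2d_\xi)$. Hence $\|\psi\|_{L^2L^2}\le C\la^{-1}$, and so $\|\psi\|_{L^{16/7}L^2}\le C\la^{-7/8}$. Lemma~\ref{X} now gives the estimate.

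For $s<1$, the same formulas show that
\[
|\xi|^2|g_\xi|+\big|g_\xi'+d_\xi g_\xi-e^{-t|\xi|^{2-2s}/\gamma}\big|
\]
is $O(\min(t|\xi|^2,(t|\xi|^2)^{-1}))$ if $s=0$, and $O(|\xi|^{-2s})$ if $s>0$. For $s=1$ the same holds with $e^{-t/\gamma}$ as the exponential. These bounds are summable over dyadic shells, uniformly in $t$. So the data in $H^2\times L^2$ bound $\eta^f-e^{-t\Lambda^{2-2s}/\gamma}\eta_0$ in $B^2_{2,1}$. The fractional heat semigroup is a contraction on $C^1$. Thus $\eta^f$ is bounded in $L^\infty C^1$ by the norm of the data in $(C^1\cap H^2)\times L^2$, and continuity follows by density.
\end{proof}

\subsection{The linear problem in a moving domain}
For the rest of Section~\ref{sec:reg} the plate is weakly damped, so that $\|\sD g\|_{H^{\theta-2}}\le C\|g\|_{H^\theta}$. We consider a given geometry $\zeta$, on a time interval of length at most $3$, which satisfies \eqref{G} and
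\begin{equation}\label{H}
\ip{\partial_t\zeta}N=0,\qquad\|\zeta-\eta_\circ\|_{C^1}\le\ep,\qquad\sup_{\la>K}\la^{-1}\|Q_\la\partial_t\zeta\|_{L^\infty}\le\ep .
\end{equation}
The number $\ep\le r$ will be decreased finitely many times, \emph{independently of $K$}.

\begin{lem}\label{small}
For each $\theta>0$ there is $\ep>0$ such that \eqref{H} implies
\[
\|ag\|\le\theta\|g\|_{H^1}+C_\theta\|g\|,\qquad
\Big|\int_\Gamma a'gh\Big|\le\big(\theta\|g\|_{H^1}+C_\theta\|g\|\big)\|h\|_{H^1}
\]
for all $g,h\in H^1(\sO)$, $a\in\{\nabla^2A,w,b\}$ and $a'\in\{\nabla^2\zeta,\partial_t\zeta\}$. The constant $C_\theta$ depends on $K$, except when $a=\nabla^2A$.
\end{lem}

\begin{proof}
Let $X=B^{-1/3}_{3,3}(\Gamma)$. This is the dual of the trace space of $W^{1,3/2}(\sO)$. So $B$ is a multiplier on $X$, and $|\int_\Gamma a'gh|\le C\|a'\|_X\|g\|_{H^1}\|h\|_{H^1}$. By the heat kernel characterization of Besov spaces, $R$ and $\sE_*$ map $X$ to $L^3(\sO)$, and $\nabla^2R$ maps $B^{5/3}_{3,3}$ to $L^3(\sO)$.

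Applying $\|g\|_{L^3}^3\le\|g\|^2\|g\|_{L^\infty}$ to each dyadic block gives
\[
\|(I-S_K)\partial_t\zeta\|_X+\|\zeta-\eta_\circ\|_{B^{5/3}_{3,3}}\le C\ep^{1/3}.
\]
The function $\eta_\circ$ is the sum of a smooth function and one that is arbitrarily small in $H^2\subset B^{5/3}_{3,3}$. Hence each $a$ is the sum of a function small in $L^3$ and one bounded in $L^6$. Each $a'$ is the sum of a function small in $X$ and a bounded one. The claims follow from H\"older's inequality and the compactness of $H^1(\sO)\subset L^3(\sO)$ and of the trace in $L^2(\Gamma)$.
\end{proof}

Until the last step of Proposition~\ref{adj}, we assume that $\zeta$ is Lipschitz in time with values in some $\sT_m$. No constant will depend on $m$.

\begin{lem}\label{ell}
For small $\ep$, the following hold with constants independent of $K$.

{\rm(a)} If $-\dv\sigma(u,p)=g$ and $\dv u=0$ in $\sO_\zeta$, with $u=v$ on $\Gamma$ and $u=0$ on $\Gamma_r$, then
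\[
\|u\|_{H^2}+\|\nabla p\|\le C(\|g\|+\|v\|_{H^{3/2}}).
\]

{\rm(b)} If $h$ has mean zero and $\int\nabla h\cdot\nabla k=\ip gk$ for all $k\in H^1$, then for $|\theta|\le\frac12$,
\[
\|\nabla h\|_{H^{\theta+1/2}}+\|h\|_{H^{\theta+1}(\partial\sO)}\le C\|g\|_{H^\theta}.
\]
\end{lem}

\begin{proof}
The domain is smooth, so only the uniformity of the constants needs proof. In (a), normalize $p$ to have mean zero. Korn's inequality and the Bogovskii operator on $\sO$, transferred by $M$, give a uniform $H^1\times L^2$ estimate for the Stokes system. It allows a force in $H^{-1}$, a prescribed divergence in $L^2$, and boundary values in $H^{1/2}$.

Apply this estimate to $(\partial_i\tilde u,\partial_i\tilde p)$ for $i=1,2$. The result is
\[
\|\partial_i\tilde u\|_{H^1}+\|\partial_i\tilde p\|\le C\big(\|g\|+\|v\|_{H^{3/2}}+\big\||\nabla^2A|(|\nabla u|+|p|)\big\|\big).
\]
Let $\mu$ be the third row of $(\nabla A)^{-1}$. The equations express $\nu|\mu|^2\partial_3^2\tilde u-\mu\,\partial_3\tilde p$ and $\mu\cdot\partial_3^2\tilde u$ through the quantities just estimated. They therefore determine $\partial_3^2\tilde u$ and $\partial_3\tilde p$ with the same bound. Lemma~\ref{small} lets us absorb the last term, up to $C(\|u\|_{H^1}+\|p\|)$, which is already controlled.

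The same argument proves (b) for $\theta=\frac12$. The case $\theta=-\frac12$ is the energy estimate, and interpolation gives the rest.
\end{proof}

For finite $n$ and a force $G(t)\in\sT_n$, consider the linear problem
\begin{equation}\label{L}
\begin{gathered}
\partial_tu+b\cdot\nabla u=\dv\sigma(u,p),\quad\dv u=0\quad\text{in }\sO_{\zeta(t)},\qquad u|_{\Gamma_r}=0,\\
u|_\Gamma=v=\partial_t\eta\in\sT_n,\qquad\partial_tv+\Delta^2\eta+\sD v=P_{\le n}F+G,\qquad F=-\sigma N .
\end{gathered}
\end{equation}
Here $N$ and $b=\sE\partial_t\zeta$ belong to the geometry $\zeta$. In Proposition~\ref{strong}, $(u,\eta)$ denotes a solution of \eqref{L}. The \emph{Dirichlet problem} consists of the fluid equations in \eqref{L} with $v=0$, normalized by $\int_\Gamma p=0$.

Both problems have a unique solution with $\tilde u\in H^1L^2\cap L^2H^2$ and $p\in L^2H^1$, provided that $G\in L^2L^2$ and the initial velocities lie in $\sI_\zeta(V\times\sT_{n,\circ})$, respectively $MV$. Indeed, in the coordinates $U$ the mass and viscous forms are symmetric, coercive and Lipschitz in $t$. The remaining fluid terms are bounded by $C_m\|U\|_{\X_1}\|W\|_{\X_0}$. Galerkin's method with the test function $U'$ gives $U\in H^1\X_0\cap L^\infty\X_1$. Stationary Stokes regularity then gives the rest, and the constant in $p$ is the multiplier for the constraint $\ip vN=0$.

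Since $b$ is solenoidal and equals the boundary velocity, the energy identity holds, with the extra term $\ip Gv$. In particular, the Dirichlet problem is also solvable for data in $L^2_\sigma(\sO_\zeta)$.

\begin{prop}\label{strong}
Put
\[
\sN=\|u\|_{H^1}+\|v\|_{H^1}+\|\Lambda^3\eta\|,\qquad Y=\|u\|_{H^2}+\|\partial_tu\|+\|p\|_{H^1}.
\]
For small $\ep$, solutions of \eqref{L} satisfy
\[
\sup_t\sN+\|Y\|_{L^2}\le C_K\big(\sN(0)+\|G\|_{L^1H^1}+\|G\|_{L^2L^2}\big).
\]
Solutions of the Dirichlet problem satisfy $\sup_t\|u\|_{H^1}+\|Y\|_{L^2}\le C_K\|u(0)\|_{H^1}$.
\end{prop}

\begin{proof}
In this proof $c$ and $C$ are independent of $K$ and $\theta$. We write ``err'' for any quantity bounded by $C\theta Y^2+C_\theta\sN^2$. Note that $\|F\|_{H^{1/2}}\le CY$.

\emph{Step 1: the fluid acceleration.} Multiply the fluid equation by $\partial_tu$, whose boundary value on $\Gamma$ is $\partial_tv-\partial_t\zeta\cdot\nabla u$. Reynolds' formula gives
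\[
\|\partial_tu\|^2+\nu\frac d{dt}\|Du\|^2=-\ip F{\partial_tv}-\int(b\cdot\nabla u)\cdot\partial_tu+\ip F{\partial_t\zeta\cdot\nabla u}+\nu\int_\Gamma|Du|^2\,\partial_t\zeta\cdot N .
\]
This is justified by mollifying $\tilde u$ in time. By Lemma~\ref{small}, the last three terms are err. The plate equation gives
\[
-\ip F{\partial_tv}=-\|P_{\le n}F\|^2+\ip F{\Delta^2\eta+\sD v-G}.
\]
Because $\int_\Gamma N_3=1$, the mean of $p$ is bounded by $C(\|P_{\le n}F\|+\|u\|_{H^2}+\|\nabla p\|)$. So Lemmas~\ref{small} and \ref{ell} yield
\[
Y\le C\big(\|\partial_tu\|+\|P_{\le n}F\|+\|v\|_{H^{3/2}}\big)+C_\theta\sN .
\]
Therefore
\begin{equation}\label{I}
\nu\frac d{dt}\|Du\|^2+cY^2\le C\big(\|v\|_{H^{3/2}}^2+\|\Lambda^{7/2}\eta\|^2+\|G\|^2\big)+\mathrm{err}.
\end{equation}
For the Dirichlet problem the plate terms are absent, and Gronwall's lemma completes the proof.

\emph{Step 2: the plate.} Multiply the plate equation by $\Lambda^3\eta$. Since $|\ip F{\Lambda^3\eta}|\le CY\sN$,
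\begin{equation}\label{II}
\frac d{dt}\ip v{\Lambda^3\eta}+\tfrac12\|\Lambda^{7/2}\eta\|^2\le C\|v\|_{H^{3/2}}^2+\|G\|^2+\mathrm{err}.
\end{equation}

\emph{Step 3: horizontal derivatives.} On $\sO$ the fluid equation reads
\[
J\partial_t\tilde u+B(b-w)\cdot\nabla\tilde u=\dv\Sigma,\qquad\Sigma=\tilde\sigma B^T,\qquad\Sigma e_3|_\Gamma=-F .
\]
For $i=1,2$, multiply it by $-\partial_i^2\tilde u$, and multiply the plate equation by $-\partial_i^2v$. The terms $\ip F{\partial_i^2v}$ cancel. The transport term is err. The inertial term equals
\[
\frac12\frac d{dt}\int_\sO J|\partial_i\tilde u|^2+\int_\sO\partial_iJ\,\partial_t\tilde u\cdot\partial_i\tilde u-\frac12\int_\sO\partial_tJ\,|\partial_i\tilde u|^2 .
\]
The second integral is err. So is the third, after an integration by parts, because $\partial_tJ=\dv(B(w-b))$ and $w-b=0$ on $\partial\sO$.

It remains to consider $\int_\sO\partial_i\Sigma:\nabla\partial_i\tilde u$. By Korn's inequality, its viscous part is at least $c\|\partial_i\tilde u\|_{H^1}^2-\mathrm{err}$. We have $B^T:\nabla\tilde u=0$, and the columns of $B$ are divergence free. So the pressure part equals
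\[
\int_\sO\partial_i\tilde p\ \partial_iB^T:\nabla\tilde u+\int_\sO\nabla\tilde p\cdot(\partial_iB\,\partial_i\tilde u)-\int_\Gamma p\,\partial_iN\cdot\partial_iv,
\]
which is err by Lemma~\ref{small}. Put $\mathcal H=\frac12\sum_{i=1,2}\big(\int_\sO J|\partial_i\tilde u|^2+\|\partial_iv\|^2+\|\Delta\partial_i\eta\|^2\big)$. The trace theorem gives
\begin{equation}\label{III}
\frac d{dt}\mathcal H+c\|v\|_{H^{3/2}}^2\le C\|G\|_{H^1}\sN+\mathrm{err}.
\end{equation}

Add \eqref{I}, $C_1$ times \eqref{II}, and $C_2$ times \eqref{III}. Choose $C_1$ large, then $C_2$ larger, and finally $\theta$ small. The differentiated quantity is then comparable to $\sN^2$, and all terms of higher order are absorbed. Gronwall's lemma gives the result.
\end{proof}

From now on $\ep$ is fixed and constants may depend on $K$.

\begin{lem}\label{dir}
Let $(\rho,\alpha)$ be $(\frac{12}5,\frac18)$ or $(4,\frac38)$, and let $g\in L^2$ with $\|g\|_{L^{\rho'}}\le1$. Let $z$ solve the Dirichlet problem, starting at some time from the orthogonal projection of $g$ onto $L^2_\sigma(\sO_\zeta)$. Denote its traction by $F_z$ and the elapsed time by $t\le1$. Then
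\[
\|z(t)\|+t^{1/2}\|z(t)\|_{H^1}+t^{1/2}\|F_z\|_{L^2(t,2t;H^{1/2})}+t^{1/4}\|F_z\|_{L^2(t,2t;L^2)}\le Ct^{-\alpha}.
\]
\end{lem}

\begin{proof}
By the energy identity, $\|z(t')\|_{H^1}\le Ct^{-1/2}\|z(t/2)\|$ for some $t'\in(t/2,t)$. Proposition~\ref{strong} then gives
\begin{equation}\label{smooth}
\sup_{[t,2t]}\|z\|_{H^1}+\|Y\|_{L^2(t,2t)}\le Ct^{-1/2}\|z(t/2)\| .
\end{equation}
By Sobolev's inequality, $\|z(t)\|_{L^\rho}\le Ct^{-\alpha}\|z(0)\|$. The adjoint evolution is the Dirichlet problem for the time-reversed geometry, which also satisfies \eqref{H}. So by duality $\|z(t)\|\le Ct^{-\alpha}$.

In view of \eqref{smooth}, it remains to prove that
\[
\|F_z\|\le C\|z\|_{H^1}^{1/2}\|z\|_{H^2}^{1/2}.
\]
The right-hand side bounds $\|\nabla z\|_{L^2(\partial\sO)}$ and $\|\nabla z\|_{L^3}$, so only the pressure needs attention. Let $h$ be as in Lemma~\ref{ell}(b), with datum $p|_\Gamma$. Differentiating $\int z\cdot\nabla k=0$ in time shows that $\partial_tz$ is orthogonal to gradients. Hence
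\[
\|p\|_{L^2(\Gamma)}^2=\int\nabla p\cdot\nabla h=-\nu\int\operatorname{curl}\operatorname{curl}z\cdot\nabla h-\int(b\cdot\nabla z)\cdot\nabla h .
\]
The first integral on the right is a boundary integral of $\operatorname{curl}z$ against tangential derivatives of $h$. It is bounded by $C\|\nabla z\|_{L^2(\partial\sO)}\|h\|_{H^1(\partial\sO)}$. The second is at most $\|b\|_{L^3}\|\nabla z\|_{L^3}\|\nabla h\|_{L^3}$. Now apply Lemma~\ref{ell}(b) with $\theta=0$.
\end{proof}

\subsection{Construction of the test functions}
Fix $t_0\le1$ and $2\le\la\le n<\infty$. Let $\Psi_0=P_\la\Psi_0$ with $\|\Delta\Psi_0\|=1$. We solve the backward problem
\begin{equation}\label{back}
\begin{gathered}
-\partial_tq-b\cdot\nabla q=\dv\sigma(q,\pi),\quad\dv q=0,\qquad q|_{\Gamma_r}=0,\quad q|_\Gamma=\psi=-\partial_t\Psi\in\sT_n,\\
-\partial_t\psi+\Delta^2\Psi+\sD\psi=P_{\le n}F^*,\qquad F^*=-\sigma(q,\pi)N,\qquad(q,\psi,\Psi)(t_0)=(0,0,\Psi_0).
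\end{gathered}
\end{equation}
This is \eqref{L} for the time-reversed geometry. The energy identity and Proposition~\ref{strong} give
\begin{equation}\label{basic}
\sup_t\big(\|q\|+\|\psi\|+\|\Delta\Psi\|\big)\le C,\qquad
\sup_t\big(\|q\|_{H^1}+\|\psi\|_{H^1}+\|\Lambda^3\Psi\|\big)+\|F^*\|_{L^2H^{1/2}}\le C\la .
\end{equation}
For $\tau\in[0,t_0]$, put $\ell_\tau(g)=\int q(\tau)\cdot\sE g+\ip{\psi(\tau)}{g^\#}$. Let $\omega(x)=\min(x,1/x)^{1/2}$.

\begin{prop}\label{adj}
For every geometry satisfying \eqref{G} and \eqref{H} with $\zeta\in C([0,t_0];C^1)$, problem \eqref{back} has a solution with $\tilde q\in H^1L^2\cap L^2H^2$ that satisfies \eqref{basic}. For all $\tau$ and $\kappa$,
\begin{gather}
|\ell_\tau(P_\kappa g)|\le C\omega(\kappa/\la)\|P_\kappa g\|,\qquad\|\Delta P_\kappa\Psi(\tau)\|\le C\omega(\kappa/\la),\label{off}\\
\|q(\tau)\|_{L^{12/5}}\le C\la^{-1/4},\qquad\|q(\tau)\|_{L^4}\le C\la^{1/4}.\label{key}
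\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: proof of \eqref{off}.} Let $(u',\eta')$ solve \eqref{L} on $[\tau,t_0]$. By Green's formula,
\[
\frac d{dt}\Big(\int u'\cdot q+\ip{v'}\psi-\ip{\Delta\eta'}{\Delta\Psi}\Big)=\ip G\psi .
\]
At time $t_0$ the bracket is at most $C\la^{-1}\|\Lambda^3\eta'(t_0)\|$ in absolute value. Proposition~\ref{strong} therefore gives
\begin{equation}\label{dual}
\begin{split}
\Big|\Big(\int u'\cdot q+\ip{v'}\psi&-\ip{\Delta\eta'}{\Delta\Psi}\Big)(\tau)+\int_\tau^{t_0}\ip G\psi\Big|\\
&\le C\la^{-1}\big(\sN(\tau)+\|G\|_{L^1H^1}+\|G\|_{L^2L^2}\big).
\end{split}
\end{equation}
For $\kappa\le\la$, take $G=0$ and the data $(\sE P_\kappa g,(P_\kappa g)^\#,0)$ or $(0,0,P_\kappa g)$. This gives \eqref{off} with the factor $\kappa/\la$. For $\kappa>\la$, use \eqref{basic} together with $\|\sE P_\kappa g\|+|\ip{P_\kappa g}N|\le C\kappa^{-1/2}\|P_\kappa g\|$. Summing over $\kappa$, we also obtain
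\begin{equation}\label{ellq}
|\ell_\tau(g)|\le C\la^{-1/4}\|g\|_{H^{1/4}}.
\end{equation}

For $t>t_0$, extend $\zeta$ by $\zeta(t_0)$ and $(q,\psi)$ by zero. In Steps 2 and 3 we measure time $t$ from $\tau$. For a Dirichlet solution $z$ starting at $\tau$, Green's formula gives
\begin{equation}\label{rep}
\int z(0)\cdot q(0)=\int_0^1\ip{F_z}\psi\,dt .
\end{equation}

\emph{Step 2: the $L^{12/5}$ bound.} Let $g\in L^2$ with $\|g\|_{L^{12/7}}\le1$, and let $h$ solve \eqref{robin} for the pair $(g,0)$. We claim that $\|h\|_{H^{1/4}(\Gamma)}\le C$.

Given $j\in H^{-1/4}(\Gamma)$, let $h_j$ solve \eqref{robin} with right-hand side $\ip jk$. It solves the Neumann problem with datum $j-|N|^2h_j$. So Lemma~\ref{ell}(b) bounds $\nabla h_j$ in $H^{1/4}\subset L^{12/5}$ by $C\|j\|_{H^{-1/4}}$. Since $\ip jh=\int g\cdot\nabla h_j$, the claim follows.

The pair $(g-\nabla h,hN)$ is compatible. Hence $z(0):=g-\nabla h-\sE(hN)$ is the projection onto $L^2_\sigma$ of $g-\sE(hN)$, which is bounded in $L^{12/7}$. Moreover,
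\[
\int g\cdot q(0)=\ell_\tau(hN)+\int z(0)\cdot q(0).
\]
The first term is $O(\la^{-1/4})$ by \eqref{ellq}. For the second, we use \eqref{rep} and put $G=\mathbf 1_{\{t>\la^{-2}\}}P_{\le\la}F_z$. Lemma~\ref{dir}, with $\alpha=\frac18$, gives
\[
\|F_z\|_{L^1(t,2t;L^2)}\le Ct^{1/8},\quad\|F_z\|_{L^1(t,2t;H^{1/2})}\le Ct^{-1/8},\quad\|F_z\|_{L^2(t,2t;L^2)}\le Ct^{-3/8}.
\]
Summing over dyadic $t$, we find
\[
\|F_z-G\|_{L^1L^2}\le C\la^{-1/4},\qquad\|G\|_{L^1H^1}+\|G\|_{L^2L^2}\le C\la^{3/4}.
\]
Estimate $\int\ip{F_z-G}\psi$ by \eqref{basic}, and $\int\ip G\psi$ by \eqref{dual} with zero data. Both are $O(\la^{-1/4})$, as required.

\emph{Step 3: the $L^4$ bound.} We first show that
\begin{equation}\label{holder}
\|\psi(t)-\psi(0)\|\le C\la t^{1/2}.
\end{equation}
For frequencies above $t^{-1/2}$ this follows from $\|\psi\|_{H^1}\le C\la$. For the others it follows from the plate equation in \eqref{back}, since $\|\Delta^2\Psi+\sD\psi\|_{L^\infty H^{-1}}+\|F^*\|_{L^2L^2}\le C\la$.

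Put $j=B(0)\psi(0)$. Then $\int_\Gamma j_3=0$ and $\|j\|_{H^\theta}\le C\la^\theta$ for $0\le\theta\le\frac12$. Define
\[
\hat q(t)=\sE_*e^{t\Delta}j,\qquad q_1=M(t)\hat q(t),\qquad\psi_1=q_1|_\Gamma,\qquad\mu(t)=\min(1,\la^{1/2}t^{1/4}).
\]
By \eqref{ext},
\[
\|\hat q\|_{H^1}\le Ct^{-1/4}\mu,\qquad\|\partial_t\hat q\|\le Ct^{-3/4}\mu,\qquad\|q_1(0)\|_{L^4}\le C\la^{1/4}.
\]
Interpolation in \eqref{G} gives $\|\zeta(t)-\zeta(0)\|_{H^{3/2}}\le Ct^{1/4}$, so $\|M(t)-M(0)\|_{L^4(\Gamma)}\le Ct^{1/4}$. Also $\|j\|_{L^4}\le C\la^{1/2}$ and $\|j-e^{t\Delta}j\|\le C\mu$. Together with \eqref{holder}, these bounds give $\|\psi-\psi_1\|\le C\mu$.

Let $g\in L^2$ with $\|g\|_{L^{4/3}}\le1$, and let $z$ be as in Lemma~\ref{dir}, now with $\alpha=\frac38$. The field $(q-q_1)(0)$ is solenoidal and has zero trace. So \eqref{rep} and Green's formula for $z$ and $q_1$ give
\begin{align*}
\int g\cdot(q-q_1)(0)={}&\int_0^1\ip{F_z}{\psi-\psi_1}\,dt-\int z(1)\cdot q_1(1)\\
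&+\int_0^1\!\!\int\big[z\cdot(\partial_tq_1+b\cdot\nabla q_1)-2\nu Dz:Dq_1\big]\,dt .
\end{align*}
Since $\|F_z\|_{L^1(t,2t;L^2)}\le Ct^{-1/8}$, the first term is $O(\la^{1/4})$. The second is $O(1)$. In the third,
\[
\partial_tq_1+b\cdot\nabla q_1=(\partial_tM)\hat q+M\partial_t\hat q+(b-w)\cdot\nabla q_1 .
\]
By \eqref{ext}, the fields $b$, $w$ and $y\nabla w$ are bounded in $L^3$. Hardy's inequality gives
\[
\int|z||\nabla w||\hat q|\le C\|z/y\|\,\|y\nabla w\|_{L^3}\|\hat q\|_{L^6}\le C\|z\|_{H^1}\|\hat q\|_{H^1}.
\]
So the inner integral is at most $C(\|z\|_{H^1}\|\hat q\|_{H^1}+\|z\|\,\|\partial_t\hat q\|)\le Ct^{-9/8}\mu(t)$. Its time integral is $O(\la^{1/4})$. This proves \eqref{key} for smooth geometries.

\emph{Step 4: general geometries.} Put $\zeta_m=S_m\zeta+c_m(t)e_3$, where $c_m(0)=0$ and $c_m'=-\ip{S_m\partial_t\zeta}{N_{S_m\zeta}}$. Then $c_m'\to0$ boundedly. For large $m$, $\zeta_m$ satisfies \eqref{G} and \eqref{H} with $E$ and $\ep$ multiplied by a fixed factor, which we allow for by decreasing $\ep$.

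The coefficients $J$ and $B$ of $\zeta_m$ converge uniformly, and $b$ and $w$ converge in $L^2L^3$. By Proposition~\ref{strong}, a subsequence of the solutions of \eqref{back} converges weakly, with $\tilde q$ in $H^1L^2\cap L^2H^2$, $\pi$ in $L^2H^1$, and $\psi$ in $H^1\sT_n$. The equations on $\sO$ and all the bounds pass to the limit.
\end{proof}

\subsection{The structure regularity result}
We return to the weak solution $(u,\eta)$ of order $n\le\infty$.

\begin{prop}\label{wd}
If $\zeta=\eta$ satisfies \eqref{H}, then for $\la\le n$,
\[
\sup_{t\le T}\|\Delta P_\la\eta\|\le C\Big(\la^{-1/4}(\|u_0\|+\|v_0\|)+\sum_\kappa\omega(\kappa/\la)\big(\|P_\kappa v_0\|+\|\Delta P_\kappa\eta_0\|\big)+\int_0^Tk_\la\Big).
\]
\end{prop}

\begin{proof}
Suppose first that $n<\infty$. The pair $(q,\psi)$ of Proposition~\ref{adj}, extended by zero after $t_0$, is a test pair. Insert \eqref{back} into \eqref{weak}. The viscous terms, the tractions and the damping cancel. As $u-b$ is solenoidal and has zero trace, what remains is
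\[
\ip{\Delta\eta(t_0)}{\Delta\Psi_0}=\ip{\Delta\eta_0}{\Delta\Psi(0)}-\ell_0(v_0)-\int(u_0-\sE v_0)\cdot q(0)+\int_0^{t_0}\!\!\int\big((u-b)\cdot\nabla u\big)\cdot q .
\]
Now apply \eqref{off}, \eqref{key} and \eqref{kuse}, and take the supremum over $\Psi_0$ and $t_0$.

If $n=\infty$, use the solution of \eqref{back} of a finite order $n'\ge\la$. This produces one further term, $\int_0^{t_0}\ip{(I-P_{\le n'})F^*}v$. It is $O(\la/\sqrt{n'})$ by \eqref{basic}, and we let $n'\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $t_*\in[0,T]$ and take $\eta(t_*)$ as the centre. On a short closed neighbourhood $I$ of $t_*$ in $[0,T]$, we have $\|\eta-\eta(t_*)\|_{C^1}\le\ep$. We check the last condition in \eqref{H}.

For $t\in I$ and large $\la$, choose $t'\in I$ with $|t-t'|=\la^{-2}$. Apply Lemma~\ref{X} between $t$ and $t'$, with $\psi$ affine in time and $\psi(t')=0$. It shows that, on $\la/4<|\xi|\le\la$,
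\[
v(t)=\frac{\eta(t)-\eta(t')}{t-t'}-\int_{t'}^t\frac{t''-t'}{t-t'}\,\Delta^2\eta(t'')\,dt''
\]
up to an error whose $L^2$ norm is at most $e_\la=C(\la^{-1/8}+\gamma\la^{2s}+\int_Ik_\la)$. The numbers $e_\la$ are summable, by \eqref{ksum} and because the plate is weakly damped. Bernstein's inequalities give
\begin{equation}\label{two}
\la^{-1}\|Q_\la v(t)\|_{L^\infty}\le C\la\sup_I\|Q_\la\eta\|_{L^\infty}+Ce_\la,\qquad
\|P_\la v(t)\|\le C\sup_I\|\Delta P_\la\eta\|+e_\la .
\end{equation}
The set $\eta(I)$ is compact in $C^1$, so the first right-hand side tends to $0$ as $\la\to\infty$. Thus \eqref{H} holds on $I$ for some $K$.

Suppose that $(\eta,v)(t_1)\in\B$ for some $t_1\in I$. Summing Proposition~\ref{wd} over $\la$ and using \eqref{ksum}, we obtain the asserted bound on $I\cap[t_1,T]$. The second estimate in \eqref{two}, applied on that interval, then gives $v(t)\in B^0_{2,1}$ there. Finitely many such neighbourhoods cover $[0,T]$, and the theorem follows by induction.
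\end{proof}

\section{Existence result}\label{sec:exist}

In this section the plate may be strongly or weakly damped. We take $\eta_0$ as the centre, and choose $E$ large in terms of the data. In the weakly damped case $\ep$ is the number fixed in Section~\ref{sec:reg}. Otherwise $\ep=r$.

Let $(W_i)$ be an orthonormal basis of $\X_0$ made of pairs $(\varphi,0)$, with $\varphi$ a Stokes eigenfunction on $\sO$, and pairs $(0,\psi)$, with $\psi$ a real Fourier mode. Let $\Pi_k$ be the projection onto the first $k$ elements. Then
\begin{equation}\label{proj}
\|U-\Pi_kU\|_{\X_0}\le\delta_k\|U\|_{\X_1},\qquad\delta_k\to0 .
\end{equation}

\subsection{Passing to the limit}
The following lemma will be used twice.

\begin{lem}\label{comp}
Let $n\le\infty$. Let $(u_j,\eta_j)$ satisfy \eqref{G}, \eqref{energy} and Definition~\ref{def}{\rm(i),(ii)} on $[0,T]$, with $\eta_j(t)\in\sT_n$ if $n<\infty$. Assume that the data converge in $L^2\times L^2\times H^2$. Assume also that, for each $W_i\in V\times\sT_n$, \eqref{ode} holds for all large $j$, where $\sT_\infty$ means $H^2$. Then a subsequence converges to a pair that satisfies \eqref{energy} and all the conditions for a weak solution of order $n$, except possibly the continuity of $\eta$ in $C^1$ when $n=\infty$.
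\end{lem}

\begin{proof}
Along a subsequence, $\eta_j\to\eta$ in $C([0,T];H^{7/4})$ and $U_j\rightharpoonup U$ in $L^2\X_1$. The coefficients $J_j,B_j,M_j$ converge in $C([0,T];H^1(\sO))$, their traces converge in $C([0,T];H^{1/2})$, and all are uniformly bounded as multipliers. So $\sI_{\eta_j}W\to\sI_\eta W$, uniformly in $t$, in $L^2\times L^2$ for $W\in\X_0$ and in $H^1\times H^{1/2}$ for $W\in\X_1$.

Let $(q_j,\psi_j)=\sI_{\eta_j}W_i$. By \eqref{Bt}, $(\partial_t\tilde q_j,\partial_t\psi_j)$ is bounded in $L^2(L^{3/2}\times L^2)$, and hence converges weakly there. In ALE form the inertial part of $\mathcal F$ is
\begin{equation}\label{inert}
\int_\sO J_j\tilde u_j\cdot\partial_t\tilde q_j+\int_\sO\tilde u_j\cdot\big(B_j(\tilde u_j-w_j)\cdot\nabla\tilde q_j\big).
\end{equation}
The fields $u_j$ and $w_j$ are bounded in $L^4L^3\cap L^{8/3}L^4$. Therefore
\begin{equation}\label{equi}
\big\|\tfrac d{dt}m_{\eta_j}(U_j,W_i)\big\|_{L^{4/3}(0,T)}\le C_i .
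\end{equation}
By the Arzel\`a--Ascoli theorem, $m_{\eta_j}(U_j,W_i)\to m_\eta(U,W_i)$ uniformly in $t$. Consequently $\int_0^Tm_{\eta_j}(U_j,\Pi_kU_j)\to\int_0^Tm_\eta(U,\Pi_kU)$ for every $k$. By \eqref{proj}, the same holds without $\Pi_k$, so $U_j\to U$ in $L^2\X_0$.

By interpolation, $\tilde u_j$ and $w_j$ converge strongly in $L^2L^4$. We can thus pass to the limit in \eqref{inert}. Each of the other terms of $\mathcal F$ is a product of a strongly and a weakly convergent factor. So \eqref{ode} holds in the limit for each $W_i$.

For a general $W$ as in \eqref{class}, first mollify in time and then apply $\Pi_k$. The weak formulation is continuous under both approximations, which proves \eqref{weak}. Inequality \eqref{energy} follows by lower semicontinuity.
\end{proof}

\subsection{Approximate solutions}
Write $U_0=\sI_{\eta_0}^{-1}(u_0,v_0)=(\varphi_0,\psi_0)$. For large $n$, take the data $\eta_n(0)=S_n\eta_0$ and $U_n(0)=(\varphi_0,S_n\psi_0)$.

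Let $V_m$ be the span of the first $m$ Stokes eigenfunctions, and project $\varphi_0$ onto it. We seek $U(t)\in V_m\times\sT_{n,\circ}$ and $\eta(t)\in\sT_n$ such that, with $(u,v)=\sI_\eta U$, we have $\partial_t\eta=v$ and \eqref{ode} for all $W$ in the same space. This is a system of ordinary differential equations with smooth coefficients and a positive definite mass matrix. By Reynolds' formula it is equivalent to
\[
\int(\partial_tu+u\cdot\nabla u)\cdot q+2\nu\int Du:Dq+\ip{\partial_tv+\Delta^2\eta+\sD v}\psi=0,\qquad(q,\psi)=\sI_\eta W .
\]
Taking $W=U(t)$ gives \eqref{energy} with equality. So the solution exists until $t=1$ or until $\|\eta-\eta_0\|_{C^1}=\ep$.

The displacements are Lipschitz in time with values in $\sT_n$, uniformly in $m$. Hence the existence times converge, along a subsequence, to some $T_n>0$. Lemma~\ref{comp} gives a weak solution $(u_n,\eta_n)$ of order $n$ on $[0,T_n]$. It satisfies \eqref{energy} and $\|\eta_n-\eta_0\|_{C^1}\le\ep$, and
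\begin{equation}\label{exit}
T_n=1\quad\text{or}\quad\|\eta_n(T_n)-\eta_0\|_{C^1}=\ep .
\end{equation}

\subsection{Uniform estimates}
We first show that little energy is dissipated in a short time, uniformly in $n$.

\begin{lem}\label{trick}
With $T'=\min(T,T_n)$,
\[
\lim_{T\to0}\limsup_{n\to\infty}\Big(\sup_{t\le T'}\|v_n(t)-v_0\|+\int_0^{T'}\|u_n\|_{H^1}^2\Big)=0 .
\]
\end{lem}

\begin{proof}
Consider any sequences $n\to\infty$ and $t_n\to0$ with $t_n\le T_n$. Let $W=\Pi_kU_0$ and $m=m_{\eta_n(t_n)}$. By \eqref{energy}, at time $t_n$,
\begin{multline*}
m(U_n-W,U_n-W)+\|\Delta(\eta_n-\eta_0)\|^2+4\nu\int_0^{t_n}\|Du_n\|^2\\
\le2\mathsf E_n(0)-2m(U_n,W)+m(W,W)-2\ip{\Delta\eta_n}{\Delta\eta_0}+\|\Delta\eta_0\|^2 .
\end{multline*}
We have $\eta_n(t_n)\rightharpoonup\eta_0$ in $H^2$, and $m(U_n,W)\to m_{\eta_0}(U_0,W)$ by \eqref{equi}. So the right-hand side tends to $m_{\eta_0}(U_0-W,U_0-W)$. Let $k\to\infty$ and use Korn's inequality.
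\end{proof}

\begin{proof}[Proof of local existence in Theorem~\ref{T2}]
In the strongly damped case, put $\eta^c=\eta^f$, the free evolution of $(\eta_0,v_0)$. In the weakly damped case, put $\eta^c\equiv\eta_0$. In both cases $\eta^c\in C([0,1];C^1)$.

Bernstein's inequality gives $\la^{-1}\|Q_\la v_n\|_{L^\infty}\le C\|v_n-v_0\|+C\|Q_\la v_0\|$. So by Lemma~\ref{trick}, $\eta_n$ satisfies \eqref{H} on $[0,T']$ for small $T$ and large $n$, with $K$ depending only on $v_0$ and $\ep$.

Sum Proposition~\ref{sd} or Proposition~\ref{wd} over $\la>L$ and use \eqref{ksum}. This gives
\begin{equation}\label{tail}
\sum_{\la>L}\sup_{t\le T'}\|\Delta P_\la(\eta_n-S_n\eta^c)\|\le\beta(L)+C\int_0^{T'}\|u_n\|_{H^1}^2,
\end{equation}
where $\beta(L)\to0$ as $L\to\infty$, independently of $n$. In the weakly damped case, it is here that we use $(\eta_0,v_0)\in\B$. The frequencies $|\xi|\le L$ contribute at most $C_LT$ to the $C^1$ norm of $\eta_n-S_n\eta^c$. Hence, for $t\le T'$,
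\[
\|\eta_n(t)-\eta_0\|_{C^1}\le\|S_n\eta^c(t)-\eta_0\|_{C^1}+C_LT+C\beta(L)+C\int_0^{T'}\|u_n\|_{H^1}^2 .
\]
Choose $L$ large, then $T$ small, and then $n$ large. By Lemma~\ref{trick}, the right-hand side is less than $\ep$. By \eqref{exit}, $T_n\ge T$.

Now apply Lemma~\ref{comp} on $[0,T]$ as $n\to\infty$. By \eqref{tail} and Fatou's lemma, the limit satisfies $\sum_\la\sup_t\|\Delta P_\la(\eta-\eta^c)\|<\infty$. So $\eta\in C([0,T];C^1)$, and $\|\eta-\eta_0\|_{C^1}\le r$. Thus $(u,\eta)$ is a weak solution.
\end{proof}

\subsection{Continuation}
By Zorn's lemma, there is a solution on some $[0,T^*)$ that satisfies \eqref{energy} and has no proper extension with the same properties.

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Suppose that $T^*<\infty$ and that $\eta(t)$ stays in a compact subset of $\sA$. Since $\eta$ is Lipschitz in time with values in $L^2$, it has a limit in $\sA$ at $T^*$. So $(u,\eta)$ is a weak solution on $[0,T^*]$. If the plate is weakly damped, Theorem~\ref{T1} gives $(\eta,v)(T^*)\in\B$. In either case, local existence applies at time $T^*$. The concatenated solution satisfies \eqref{ode} and \eqref{energy}, which contradicts maximality.
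\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Take the centre $0$, with $A_*=\mathrm{id}$ and a fixed $E$. If $\mathsf E(0)$ is small, the last condition in \eqref{H} holds with $K=1$ at all times. The problem is invariant under $(u,\eta)\mapsto(u(\cdot+a),\eta-a)$ for a constant horizontal vector $a$. The set $\sA$ is invariant too, as one sees by composing $A$ with a shear.

Suppose that, after such a translation, $\|(\eta,v)(t_1)\|_\B\le\delta_0$ at some time $t_1$. As long as $\|\eta\|_{C^1}\le\ep$ and $t\le t_1+1$, Proposition~\ref{wd} and \eqref{ksum} give
\[
\sum_\la\la^2\sup_t\|P_\la\eta\|\le C\big(\delta_0+\mathsf E(0)^{1/2}\big).
\]
Fix $\delta_0$ small and take $\mathsf E(0)$ small. By continuity, $\|\eta\|_{C^1}\le\ep/2$ on $[t_1,t_1+1]\cap[0,T^*)$. The displayed bound also confines $\eta$ to a compact subset of $\sA$. By part (a), $T^*>t_1+1$.

Next apply Lemma~\ref{X} on $[t_1,t_1+1]$ with $\psi=P_\la\eta$. Since $\|P_\la\eta\|\le C\la^{-2}$ and $\|P_\la v\|_{L^2L^2}\le C\la^{-1/2}$, it gives $\|\Delta P_\la\eta\|_{L^2L^2}^2\le C\la^{-1}$. So there is $t_2\in[t_1+\frac12,t_1+1]$ with
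\[
\|\eta(t_2)\|_{H^{9/4}}+\|v(t_2)\|_{H^{1/2}}\le C .
\]
Let $\bar\eta$ be the mean of $\eta$. Interpolation with the energy gives $\|(\eta-\bar\eta,v)(t_2)\|_\B\le C\mathsf E(0)^{1/4}$.

A translation removes the horizontal part of $\bar\eta$. The volume $1+\int_\Gamma\eta_3N_3$ is conserved, so $|\bar\eta_3|\le C\|\eta_0\|_{L^\infty}+C\mathsf E(0)^{1/2}$. For small data, the hypothesis made at $t_1$ therefore holds again at $t_2$. It holds at $t_1=0$, so $T^*=\infty$ by iteration.
\end{proof}

\section{Nonexistence result}\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{T3}]
Choose $\beta\in(\frac12,\frac{13}{24}]$ such that $(2+2s)\beta<1$ if $\gamma>0$. This is possible because the plate is weakly damped. Let $t\to0$ through dyadic values. Let $\la_-$ and $\la_+$ be the smallest and largest dyadic numbers in $[t^{-1/2},t^{-\beta}]$, and put $\mathcal Q_t=S_{\la_+}-S_{\la_-}$.

Suppose that a weak solution exists, and assume first that the data are compatible. Condition \eqref{G} holds with centre $\eta_0$ for a short time. The function $\psi$ in \eqref{free} satisfies $\|\psi\|\le1$ and $\|\partial_t\psi\|\le\la^2$. So for $\la_-\le\la\le\la_+$, Lemma~\ref{X} gives
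\[
\|\Delta P_\la(\eta-\eta^f)(t)\|\le C\Big(\la^{-1/2}+\la^{3/2}t+\la^{3/4}t^{7/16}+\int_0^tk_\la\Big)\le C\Big(t^{1/32}+\int_0^tk_\la\Big).
\]
There are $O(\log(1/t))$ such $\la$. By \eqref{ksum}, $\mathcal Q_t(\eta-\eta^f)(t)$ is bounded in $C^1$. So is $\mathcal Q_t\eta(t)$, because $\eta$ is bounded in $C^1$. Evaluating $\partial_1\mathcal Q_t\eta^f_1(t)$ at the origin, we conclude that
\begin{equation}\label{bdd}
\sup_t|L_t(v_0)+c_t|<\infty,\qquad L_t(v_0)=\sum_\xi i\xi_1\widehat{\mathcal Q_t}(\xi)\,g_\xi(t)\,\widehat{v_{0,1}}(\xi),
\end{equation}
where $c_t$ depends only on $\eta_0$. The functionals $L_t$ are uniformly bounded on $B^0_{2,1}$. So by the discussion after \eqref{robin}, the bound \eqref{bdd} also holds for incompatible data.

We claim that the norms of $L_t$ on $B^0_{2,p}$ are unbounded. On the support of $\widehat{\mathcal Q_t}$ we have $td_\xi\to0$ uniformly, by the choice of $\beta$. The explicit formula for $g_\xi$ then gives
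\[
|\xi|^2g_\xi(t)=\sin(t|\xi|^2)+o(1)
\]
uniformly there. Let $2\la_-\le\la\le\la_+/2$, so that $\widehat{\mathcal Q_t}=1$ on the shell $\la/2<|\xi|\le\la$. Since $\la t\to0$ and $\la\to\infty$, the sum over this shell can be compared with an integral:
\[
\sum_{\la/2<|\xi|\le\la}\xi_1^2\,g_\xi(t)^2=\frac1{4\pi}\int_{\la/2}^\la\sin^2(t\varrho^2)\,\frac{d\varrho}\varrho+o(1)\ge c>0 .
\]
The last inequality holds because $t\la^2\ge1$. The number of these shells is at least $c\log(1/t)$. Hence $\|L_t\|\ge c(\log(1/t))^{1-1/p}\to\infty$, which proves the claim.

By the Banach--Steinhaus theorem, the subspace $\mathcal Z=\{g\in B^0_{2,p}:\sup_t|L_t(g)|<\infty\}$ is meagre. By \eqref{bdd}, all $v_0$ that admit a weak solution lie in one translate of $\mathcal Z$. This proves the first assertion.

If $\eta_0=0$, then $c_t=0$. Since $L_t$ depends only on the first component, there is $v_0=(v_{0,1},0,0)\in B^0_{2,p}\setminus\mathcal Z$. It is compatible with $u_0=0$, and these data admit no weak solution.
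\end{proof}

\end{document}
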